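\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\lb}{\bar\lambda}
\newcommand{\Ein}{\mathrm{Ein}}

\begin{document}

\title{Recovering Long-Lived Kaons in Nucleon Decay Searches with large Liquid Argon TPC Detectors: a unitarity bound and lifetime sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liquid argon projections for $p\to\mu^+K^0$ and $p\to e^+K^0$ use only the $K^0_S$ half of the signal and reach an efficiency of 47\%. The $K^0_L$ half is left aside because its fate depends on poorly known kaon--nucleus interactions. We show that part of it can be recovered whatever these interactions are. By unitarity, a nucleus cannot absorb the $\bar K^0$ component of a $K^0_L$ without regenerating $K^0_S$ or emitting $K^+$. In a large medium, a $K^0_L$ therefore ends as a $K^0_S$, a $K^+$ or a decay in flight with probability at least $\sqrt{\sigma_d/(\sigma_d+G)}$. Here $G$ is the geometric cross section and $\sigma_d$ is the decay rate expressed as a cross section. The bound is sharp. With the nuclear periphery and the escape from a 100~kton detector included, it guarantees that 17\% of the $K^0_L$ are recovered. An eikonal calculation gives 39\%. For the detector performance assumed in the earlier study, the efficiency rises to at least 54.6\%, and to about 65\% in the eikonal model. We estimate the added background at about 0.4 events per Mton$\times$year or less. For this background, the ten-year sensitivity grows from $5.5\times10^{34}$~years to at least $6.4\times10^{34}$~years, with $7.6\times10^{34}$~years expected. About two thirds of the gain remains under 0.5~km water equivalent of rock.
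\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Theories that unify quarks and leptons predict that the proton decays~\cite{gut}, and the final state carries information on the underlying model. The channel $p\to\mu^+K^0$ can have a large branching ratio in supersymmetric $SO(10)$~\cite{bpw} and in five-dimensional $SU(5)$~\cite{hmr}. Super-Kamiokande has set the limit $\tau/B>3.6\times10^{33}$~years on this channel. Its latest selection has an efficiency of 17\% and a background of 15.5 events per Mton$\times$year~\cite{sk22}.

A liquid argon time projection chamber (LAr TPC) can do much better at equal exposure. Bueno {\it et al.}~\cite{bueno} simulated a 100~kton detector and obtained efficiencies of 46.7\% for $p\to\mu^+K^0$ and 47.0\% for $p\to e^+K^0$, with no surviving background event. These values correspond to a sensitivity of $5.5\times10^{34}$~years after ten years, and the authors argued that a shallow site is sufficient. Their results were the basis of the DUNE conceptual design~\cite{cdr}. Later work has treated the nuclear effects~\cite{lunar}, the cosmogenic kaons~\cite{klinger} and the reconstruction~\cite{dune} in more detail, but we know of no higher efficiency for these two channels. The analysis of Ref.~\cite{bueno} used only $K^0_S$ decays, so its efficiency cannot exceed 50\%. It left the recovery of the $K^0_L$ open.

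Other detectors have made use of the $K^0_L$. Soudan~2 searched for $p\to\ell^+K^0_L$ in iron~\cite{soudan}. Super-Kamiokande selects $K^0_L$ decays at a displaced vertex, and its simulated signal contains some $K^0_S$ from $K^0_L$ scattering~\cite{sk12,sk22}. These efficiencies rest on models of the kaon interactions. The regeneration of $K^0_S$ by unequal absorption of $K^0$ and $\bar K^0$ goes back to Pais and Piccioni and to Good~\cite{regen}, and it has been computed at low momentum with nuclear models~\cite{optical}.

In this paper we turn that mechanism into a lower bound on the recovered fraction. If absorption is weak, the $K^0_L$ lives long enough to decay. If it is strong, regeneration is unavoidable. The two cases combine into an inequality that holds for any dynamics inside the nucleus. To our knowledge this inequality and its use in nucleon decay are new.

The results do not all have the same status. The efficiency bound is proved from the assumptions listed in section~\ref{sec:det}. The larger eikonal value and the backgrounds are analytic estimates. No simulation has been performed, and the other decay channels of Ref.~\cite{bueno} are not improved.

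Section~\ref{sec:det} describes the detector. The bound and the eikonal estimate are derived in section~\ref{sec:transport}. Section~\ref{sec:analysis} gives the selection and its backgrounds, and section~\ref{sec:sens} the lifetime sensitivities.

\section{Detector concept}
\label{sec:det}

We use the detector of Ref.~\cite{bueno}, a cylinder 70~m in diameter and 20~m high. Its surface $A$ and volume $V$ satisfy $A/4V=0.0393$~m$^{-1}$. The density of nuclei is $n=2.10\times10^{22}$~cm$^{-3}$, and the stable argon isotopes all have spin zero.

The history of a $K^0_L$ ends in one of four ways:
\begin{itemize}
\item {\it decay} in flight, with probability $D$;
\item {\it conversion} into a $K^0_S$ or a $K^+$, with probability $C$;
\item {\it absorption}, giving a hyperon or a $K^-$, with probability $Y$;
\item {\it escape} from the detector, with probability $X$.
\end{itemize}
We call the first two endings {\it tags}, since they display a kaon to the TPC. The recovered fraction is $P_K=C+D$. Every absorption is counted as a loss.

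Our assumptions are the following.

(A1) Collisions on different nuclei are independent and conserve strangeness. We neglect CP violation, a relative effect below 1\%. We also neglect effects of the order of the $K^0_S$ decay length over the interaction length, about 2\%.

(A2) Absorption has a finite range, as specified in section~\ref{sec:range}.

(A3) The kaon leaves the parent nucleus with momentum $p\le500$~MeV/c, and $\langle p\rangle\le330$~MeV/c. The first condition holds for a local Fermi gas, the model used in Ref.~\cite{bueno}: a Fermi momentum of 262~MeV/c and an available energy of 926~MeV give $p\le490$~MeV/c. For the second, a wide range of nuclear models give mean momenta of 320--330~MeV/c in $p\to K^+\bar\nu$~\cite{lunar}. The free-proton kaon momentum in that channel, 339~MeV/c, is above those of our channels, 326 and 337~MeV/c.

(A4) A tag is reconstructed and accepted with the same probability as a prompt $K^0_S$ in Ref.~\cite{bueno}. This is 93.4\% in the muon channel and 94.0\% in the positron channel.

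Assumption (A4) makes the comparison with Ref.~\cite{bueno} direct, and it shares the optimism of that study. With automatic reconstruction, DUNE quotes only 15--30\% for $p\to K^+\bar\nu$~\cite{dune}. If tags are found $\xi$ times as often as prompt $K^0_S$, one should replace $P_K$ by $\xi P_K$ in sections~\ref{sec:analysis} and~\ref{sec:sens}.

\section{Kaon transport framework}
\label{sec:transport}

We denote by $q$ the current momentum of the $K^0_L$. A collision with a ground-state nucleus cannot raise it, so $q\le p$. The decay probability per unit length is written as $n\sigma_d$, where
\begin{equation}
\sigma_d(q)=\frac{m_K}{q\,n\,c\tau_L}=46.7~\mathrm{mb}\times\frac{330~\mathrm{MeV/c}}{q}
\end{equation}
and $c\tau_L=15.34$~m.

\subsection{A single collision}

Consider an incoming partial wave $l$. The strong $S$ matrix acts as
\begin{eqnarray}
|K^0\rangle&\to&|K^0\rangle|\psi\rangle+|\chi\rangle,\nonumber\\
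|\bar K^0\rangle&\to&|\bar K^0\rangle|\bar\psi\rangle+|\bar\chi\rangle .
\end{eqnarray}
The vectors $\psi$ and $\bar\psi$ describe the motion of the outgoing neutral kaon and the state of everything else. They lie in the same space and include all elastic and inelastic channels. The vectors $\chi$ and $\bar\chi$ contain no neutral kaon.

For $q\le500$~MeV/c there is too little energy to create an additional $s\bar s$ pair. Since no baryon has positive strangeness, $\chi$ contains a $K^+$. The vector $\bar\chi$ contains a hyperon or a $K^-$. Setting $c_l=\|\chi\|^2$ and $y_l=\|\bar\chi\|^2$, unitarity gives
\begin{equation}
\|\psi\|^2=1-c_l\equiv s^2,\qquad \|\bar\psi\|^2=1-y_l\equiv\eta^2 ,
\end{equation}
with $0\le s,\eta\le1$.

With $K^0_{S,L}=(K^0\pm\bar K^0)/\sqrt2$, an incoming $K^0_L$ becomes
\begin{equation}
|K^0_L\rangle\frac{|\psi\rangle+|\bar\psi\rangle}{2}
+|K^0_S\rangle\frac{|\psi\rangle-|\bar\psi\rangle}{2}
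+\frac{|\chi\rangle-|\bar\chi\rangle}{\sqrt2}.
\end{equation}
The absorption probability in this wave is $y_l/2$, and the conversion probability is
\begin{equation}
u_l=\tfrac14\|\psi-\bar\psi\|^2+\tfrac12c_l .
\label{eq:u}
\end{equation}
The corresponding cross sections are
\begin{equation}
\sigma_Y=\pi\lb^2\sum_l(2l+1)\frac{y_l}{2},\quad
\sigma_K=\pi\lb^2\sum_l(2l+1)u_l ,
\end{equation}
where $\lb$ is the reduced wavelength in the center of mass.

The triangle inequality gives $\|\psi-\bar\psi\|\ge|s-\eta|$. Hence
\begin{eqnarray}
4u_l&\ge&(s-\eta)^2+2(1-s^2)\nonumber\\
&=&(1-\eta)^2+(1-s^2)+2\eta(1-s)\nonumber\\
&\ge&(1-\eta)^2 .
\label{eq:forced}
\end{eqnarray}
Absorption thus forces a minimum of conversion, whatever the $K^0$ component does. A fully absorbing wave, for example, has $y_l/2=1/2$ and $u_l\ge1/4$.

Now let $r>0$ and $x=1-\eta$, so that $y_l=2x-x^2$. Then
\begin{equation}
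u_l-r\frac{y_l}{2}\ \ge\ \frac{1+2r}{4}x^2-rx\ \ge\ -\frac{r^2}{1+2r},
\label{eq:wave}
\end{equation}
where the minimum is taken at $x=2r/(1+2r)$.

\subsection{Range of the interaction}
\label{sec:range}

Each wave carries an area $\pi\lb^2(2l+1)$. We call {\it inner} the lowest waves that together fill the usual geometric cross section~\cite{bw}
\begin{equation}
G=\pi(R+\lb)^2 .
\end{equation}
The wave at the boundary is shared in proportion between the inner and outer groups. Nothing is assumed about the inner waves. Assumption (A2) states that the outer waves contribute at most $w\sigma_d$ to $\sigma_Y$.

We apply Eq.~(\ref{eq:wave}) to the inner waves and $u_l\ge0$ to the outer ones. The sum is
\begin{equation}
\sigma_K-r\sigma_Y\ \ge\ -G\,\frac{r^2}{1+2r}-r\,w\,\sigma_d .
\label{eq:cross}
\end{equation}

For argon we take $R=5.5$~fm and $w=0.3$. These values are generous. The density is $\rho_0/[1+e^{(r'-R_{1/2})/z}]$ at radius $r'$, with $\rho_0=0.176$~fm$^{-3}$, $R_{1/2}=3.53$~fm and $z=0.541$~fm~\cite{lunar}. Replacing it by its exponential tail, the number of nucleons at impact parameters above $R$ is at most
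\begin{equation}
4\pi\rho_0\,zR^2e^{R_{1/2}/z}K_2(R/z)=0.44 .
\end{equation}
At 330~MeV/c a nucleon absorbs a $\bar K^0$ with a cross section of about 32~mb (section~\ref{sec:eik}). These nucleons therefore add about 7~mb, or $0.15\,\sigma_d$, to $\sigma_Y$. This contribution and $\sigma_d$ both vary roughly as $1/q$. Moreover, the outer waves begin at $R+\lb$ rather than at $R$.

Below 20~MeV/c we use instead the threshold law $\sigma_Y=2\pi\lb\,|\mathrm{Im}\,a|$, where $a$ is the $\bar K^0$--argon scattering length. There we set $G=0$ and $w=3$, which allows any $|\mathrm{Im}\,a|$ up to 3.6~fm.

\subsection{Bound on the recovered fraction}

We define
\begin{equation}
\gamma(q)=\frac{G(q)}{\sigma_d(q)},\qquad
\kappa=\frac{A\lambda_d}{4V},\qquad \lambda_d=\frac{p}{m_K}\,c\tau_L .
\end{equation}

{\bf Theorem.} {\it Let $K^0_L$ of momentum $p$ be produced uniformly and isotropically in the detector, with $\kappa<1$. Assume (A1) and (A2). If $P\in(0,1)$ satisfies}
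\begin{equation}
\gamma(q)\frac{P^2}{1-P^2}+\left[w(q)+\frac{\kappa}{1-\kappa}\right]\frac{P}{1-P}\le1
\label{eq:cond}
\end{equation}
{\it for all $q\le p$, then $P_K\ge P$.}

{\it Proof.} We first bound the escape, using the surface-to-volume argument of neutron transport~\cite{case}. Extend the argon and a source of unit density over all space. Let $\langle L\rangle$ be the mean length of a complete $K^0_L$ path, including all its scatterings. The flux is then homogeneous and isotropic, with a path length $\langle L\rangle$ per unit volume. The mean number of outward crossings of the detector surface is therefore $A\langle L\rangle/4$. Each kaon that is born inside and escapes makes at least one such crossing, so
\begin{equation}
VX\le A\langle L\rangle/4 .
\label{eq:cauchy}
\end{equation}
Because $q\le p$, the decay probability per unit length is at least $1/\lambda_d$. The total decay probability in the infinite medium is thus at least $\langle L\rangle/\lambda_d$. It is also at most $D+X$, since a kaon born inside decays either before or after its first exit. With Eq.~(\ref{eq:cauchy}) this gives $X\le\kappa(D+X)$, or
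\begin{equation}
X\le\frac{\kappa}{1-\kappa}\,D .
\label{eq:esc}
\end{equation}

Next set $r=P/(1-P)$, for which $r^2/(1+2r)=P^2/(1-P^2)$. Equations~(\ref{eq:cross}) and~(\ref{eq:cond}) imply, at every momentum that the kaon can have,
\begin{equation}
\sigma_K+\sigma_d-r\sigma_Y\ \ge\ r\,\frac{\kappa}{1-\kappa}\,\sigma_d .
\label{eq:local}
\end{equation}
Multiply by $n$, integrate along the path until the history ends, and average over histories. Decay, conversion and absorption each end the history, so the averaged integrals of $n\sigma_d$, $n\sigma_K$ and $n\sigma_Y$ equal $D$, $C$ and $Y$. Using Eq.~(\ref{eq:esc}),
\begin{equation}
C+D-rY\ \ge\ r\,\frac{\kappa}{1-\kappa}\,D\ \ge\ rX .
\end{equation}
Since $X+Y=1-P_K$, we obtain $P_K\ge r(1-P_K)$, which is $P_K\ge P$. $\square$

Any number of rescatterings is included, with arbitrary angles and energy losses. For an infinite medium, no outer absorption and a fixed momentum, the theorem reads
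\begin{equation}
P_K\ \ge\ \sqrt{\frac{\sigma_d}{\sigma_d+G}}\;.
\label{eq:sqrt}
\end{equation}
This cannot be improved without more information. Let $P$ be the right-hand side, and give every inner wave $c_l=0$ and purely elastic amplitudes with $\bar\psi=\psi\,(1-P)/(1+P)$. Then Eqs.~(\ref{eq:forced}), (\ref{eq:wave}) and~(\ref{eq:local}) are all equalities.

At 330~MeV/c, Eq.~(\ref{eq:sqrt}) gives 0.196. Counting only decays in flight would guarantee $\sigma_d/(\sigma_d+G/2)=0.074$.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$p$ & $\sigma_d$ & $G$ & $\gamma$ & $\kappa$ & $P_0$ & $P_1$\\
(MeV/c) & (mb) & (mb) & & & & \\ \hline\hline
100 & 154 & 1777 & 11.5 & 0.12 & 0.261 & 0.221\\
200 & 77.1 & 1331 & 17.3 & 0.24 & 0.214 & 0.199\\
330 & 46.7 & 1174 & 25.1 & 0.40 & 0.175 & 0.170\\
400 & 38.5 & 1133 & 29.4 & 0.48 & 0.159 & 0.155\\
500 & 30.8 & 1095 & 35.5 & 0.61 & 0.139 & 0.133\\ \hline
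\end{tabular}
\caption{Guaranteed recovered fraction in the 100~kton detector. $P_0$ solves Eq.~(\ref{eq:cond}) as an equality at $q=p$, and $P_1$ is the linear bound of Eq.~(\ref{eq:line}).}
\label{tab:bound}
\end{table}

We now evaluate the theorem for the full detector, with momenta in MeV/c. Using $\lb\le(202/q)$~fm,
\begin{equation}
\gamma(q)=\frac{(5.5\,q+202)^2}{491\,q},\qquad \kappa=1.21\times10^{-3}\,p .
\end{equation}
The function $\gamma$ has a single minimum, at $q=37$, and $\gamma(20)=9.9$. For $20\le q\le p$ it is therefore at most the larger of 9.9 and $\gamma(p)$. Table~\ref{tab:bound} lists the resulting values.

To average over the spectrum we insert in Eq.~(\ref{eq:cond}) the linear function
\begin{equation}
P_1(p)=0.17-2.2\times10^{-4}\,(p-330).
\label{eq:line}
\end{equation}
For $q\ge20$ and $p\le500$, the left-hand side is largest near $q=p=370$, where it equals 0.95. For $q<20$ it stays below 0.97. Hence $P_K\ge P_1(p)$ throughout, and assumption (A3) gives
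\begin{equation}
\langle P_K\rangle\ \ge\ 0.17 .
\label{eq:main}
\end{equation}
The result depends only weakly on the range parameters. At 330~MeV/c, raising $w$ to 1 lowers $P_0$ to 0.16, and raising $R$ to 6.5~fm lowers it to 0.15.

\subsection{Eikonal estimate}
\label{sec:eik}

The worst case of the theorem requires the $K^0$ and $\bar K^0$ to leave the nucleus in identical states, which real nuclei will not arrange. We estimate the actual fraction at 330~MeV/c with Glauber theory in the optical limit~\cite{glauber}. This is a model calculation, since it uses straight paths through the nucleus and ignores the energy lost in scattering.

Let $\Gamma$ and $\bar\Gamma$ be the elastic $K^0$ and $\bar K^0$ profile functions of a nucleon. Averaged over protons and neutrons, they define
\begin{eqnarray}
\sigma_c&=&\textstyle\int(2\,\mathrm{Re}\,\Gamma-|\Gamma|^2),\nonumber\\
\sigma_y&=&\textstyle\int(2\,\mathrm{Re}\,\bar\Gamma-|\bar\Gamma|^2),\nonumber\\
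\sigma_{LS}&=&\textstyle\frac14\int|\Gamma-\bar\Gamma|^2,\nonumber\\
\Lambda&=&\textstyle\int(\Gamma+\bar\Gamma^*-\Gamma\bar\Gamma^*),
\end{eqnarray}
with integrals over the transverse plane. The first three are the cross sections for $K^0$ charge exchange, for $\bar K^0$ absorption and for $K^0_LN\to K^0_SN$. Expanding the squares shows that
\begin{equation}
2\,\mathrm{Re}\,\Lambda=\sigma_c+\sigma_y+4\sigma_{LS}.
\end{equation}

The nuclear amplitudes are products of factors $1-\Gamma$ or $1-\bar\Gamma$, one for each nucleon. We sum over final nuclear states by closure and average over uncorrelated nucleon positions. At thickness $t(b)$ this gives $\|\psi\|^2=e^{-\sigma_ct}$, $\|\bar\psi\|^2=e^{-\sigma_yt}$ and $\langle\bar\psi|\psi\rangle=e^{-\Lambda t}$. Equation~(\ref{eq:u}) becomes
\begin{equation}
4u=2-e^{-\sigma_ct}+e^{-\sigma_yt}-2\,\mathrm{Re}\,e^{-\Lambda t}.
\label{eq:ueik}
\end{equation}

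One consequence does not depend on the nuclear shape. Let $\rho=(\sigma_c+4\sigma_{LS})/\sigma_y\le1$ and $v=e^{-\sigma_yt}$. The weighted arithmetic--geometric mean inequality gives
\begin{equation}
2|e^{-\Lambda t}|=2v^{(1+\rho)/2}\le(1-\rho)+(1+\rho)v .
\end{equation}
Hence $4u\ge\rho(1-v)$ at every impact parameter, and
\begin{equation}
\sigma_K\ge\tfrac12\rho\,\sigma_Y .
\label{eq:shape}
\end{equation}

For the inputs we use the $S$-wave amplitudes $f=a/(1-ika)$ at $k=1.05$~fm$^{-1}$, with Martin's scattering lengths~\cite{martin}. For isospin 0 and 1 these are $0.02$ and $-0.33$~fm for $KN$, and $-1.70+0.68i$ and $0.37+0.60i$~fm for $\bar KN$. The channels $K^0n$ and $\bar K^0p$ have isospin 1, while $K^0p$ and $\bar K^0n$ have the mean of the two amplitudes. With 18 protons and 22 neutrons one finds $\sigma_c=1.5$~mb, $\sigma_{LS}=7.0$~mb and $\sigma_y=27$~mb.

On protons these amplitudes give $\sigma_{LS}=6.1$~mb, against a measured value of about 5~mb near 300~MeV/c~\cite{kl2016}. We therefore lower $\sigma_{LS}$ to 6~mb. We also raise $\sigma_y$ to 32~mb to allow for higher waves. Both changes reduce $P_K$.

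In an infinite medium the recovered fraction is
\begin{equation}
P_\infty=\frac{\sigma_d+\sigma_K}{\sigma_d+\sigma_K+\sigma_Y}.
\end{equation}
Our inputs give $\rho=0.80$. Equation~(\ref{eq:shape}) and the unshadowed limit $\sigma_Y\le40\,\sigma_y/2$ then imply $P_\infty\ge0.32$ for every density profile.

For a central value we take $t=t_0e^{-b^2/b_0^2}$ with the mean square radius of argon. This fixes $\pi b_0^2=241$~mb and $t_0=0.166$~mb$^{-1}$. We set $\mathrm{Im}\,\Lambda=0$, which can only lower $\sigma_K$. With $\Ein(x)=\int_0^x(1-e^{-x'})\,dx'/x'$, the integrals over $b$ are
\begin{eqnarray}
\sigma_Y&=&\tfrac12\pi b_0^2\,\Ein(\sigma_yt_0),\\
\sigma_K&=&\tfrac14\pi b_0^2\left[\Ein(\sigma_ct_0)-\Ein(\sigma_yt_0)+2\,\Ein(\Lambda t_0)\right].\nonumber
\end{eqnarray}
Finally $P_K=P_\infty(1-X)$. We take $X$ at its upper limit, Eq.~(\ref{eq:cauchy}), with $1/\langle L\rangle=n(\sigma_d+\sigma_K+\sigma_Y)$.

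Table~\ref{tab:eik} shows the results. The central value is $P_K=0.39$. The mean path of about 1~m is close to the effective kaon interaction length of 0.86~m simulated in Ref.~\cite{bueno}.

\begin{table}
\centering
\begin{tabular}{|c|c||c|c|c|c|}\hline
$\sigma_{LS}$ & $\sigma_y$ & $\sigma_K$ & $\sigma_Y$ & $\langle L\rangle$ & $P_K$\\
(mb) & (mb) & (mb) & (mb) & (m) & \\ \hline\hline
6 & 32 & 137 & 271 & 1.05 & 0.39\\
3 & 40 & 115 & 298 & 1.03 & 0.34\\
0 & 40 & 85 & 298 & 1.11 & 0.29\\ \hline
\end{tabular}
\caption{Eikonal estimates at 330~MeV/c. The first row is the central case. The other rows mimic Pauli blocking and two-nucleon absorption.}
\label{tab:eik}
\end{table}

\section{Nucleon Decay Analysis}
\label{sec:analysis}

\subsection{Proton decay channels}

We keep the $K^0_S$ selection of Ref.~\cite{bueno} unchanged and call it the prompt sample. A second, displaced sample is defined by the following cuts:
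\begin{itemize}
\item One lepton has momentum above 0.2~GeV/c. A muon must show its decay positron.
\item One tag is present. It can be a pion pair of mass 0.4--0.6~GeV, an identified $K^+$ starting at least 1~cm from the lepton vertex, or a three-body $K^0_L$ decay. Pion pairs within 10~cm of the lepton vertex are left to the prompt selection.
\item The visible energy is below 0.95~GeV. It includes the kaon mass and the kinetic energy of any proton.
\end{itemize}
No cut uses the direction of the kaon. By energy conservation the signal has at most 0.93~GeV, whatever the kaon does on its way. In the Fermi gas the lepton cut removes almost nothing.

These cuts are consistent with (A4). In Ref.~\cite{bueno} the mass cut keeps 97\% of the $K^0_S$, the $K^+$ selection keeps 96.8\%, and a comparable energy cut keeps 99\%. For three-body decays, (A4) has not been checked by simulation.

Prompt $K^0_S$ and $K^0_L$ are produced equally often. If $\epsilon_0$ is the efficiency of Ref.~\cite{bueno}, the total efficiency is
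\begin{equation}
\epsilon=\epsilon_0\,(1+P_K).
\end{equation}
Equation~(\ref{eq:main}) gives
\begin{equation}
\epsilon(\mu^+K^0)\ge54.6\%,\qquad \epsilon(e^+K^0)\ge54.9\% .
\end{equation}
Both exceed what a perfect analysis of prompt $K^0_S$ could reach. The eikonal estimate is 65\% for both channels.

\subsection{Atmospheric neutrino background estimation}

A genuine tag requires strangeness production. We count the $K^0_L$ events that pass the lepton and energy cuts in 1~Mton$\times$year.

{\it Single kaons.} For $\nu_\ell n\to\ell^-K^0p$, Ref.~\cite{alam} predicts 0.45 electron and 0.73 muon events in 92~kton$\times$year of water, with lepton cuts no tighter than ours. Scaling to the neutrons of argon and keeping half as $K^0_L$ gives 3.0 and 4.9 events. We let 0.2~GeV go unseen, so that neutrinos below 1.15~GeV pass the energy cut. We take the spectrum $E^{-2.7}(E-0.79~\mathrm{GeV})^2$ and place all events below 2~GeV. The fraction that passes is then 0.085, leaving 0.26 and 0.42 events.

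We assume the same numbers for antineutrinos. In the muon channel, the decay requirement removes the 70\% or more of $\mu^-$ that are captured in argon~\cite{capture}. The sum for single kaons is about 0.5 events in each channel.

{\it Associated production.} The simulation of Ref.~\cite{bueno} contains one event with a muon, a $K^+$ and a visible energy of 0.6--1~GeV. We take one $K^0$ event for each flavor, which adds 0.5 $K^0_L$ events.

The total is about one $K^0_L$ per channel. The displaced sample therefore has a background
\begin{equation}
b\approx P_K\ \ \mbox{events per Mton$\times$year},
\label{eq:b}
\end{equation}
which is 0.2 at the bound and 0.4 in the eikonal model.

This estimate omits events with more than 0.2~GeV of unseen energy, and pion pairs made by fast neutrons. It also makes no use of the back-to-back topology of the signal, which would reject more background. For these reasons section~\ref{sec:sens} also gives results for larger $b$.

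\subsection{Cosmic muon-induced background estimation}

At shallow depth, $K^0_L$ from the rock produce tags as well. We require the displaced events to lie in the fiducial volume that Ref.~\cite{bueno} chose for $p\to K^+\bar\nu$. This volume is a fraction $f=0.90$, 0.71 and 0.66 of the argon at 3, 1 and 0.5~km water equivalent (w.e.). The efficiency becomes $\epsilon_0(1+fP_K)$.

The bound~(\ref{eq:main}) still holds for these smaller cylinders. The smallest has $A/4V=0.0426$~m$^{-1}$, and the left-hand side of Eq.~(\ref{eq:cond}) remains below 0.98.

Inside these volumes Ref.~\cite{bueno} expects 0.1 isolated cosmogenic $K^+$ per year. In the eikonal model the $K^+$ make up 28~mb of the 184~mb for all tags, so there are about 7 tags in ten years. Each needs a fake lepton to enter our sample. Suppose that tags with an accompanying pion are as frequent as isolated ones. With the probability below $10^{-2}$ that Ref.~\cite{bueno} uses for a cosmogenic pion to pass as a muon, fewer than 0.07 events remain. Chance coincidences with atmospheric leptons during the 10~ms drift are below $10^{-4}$ in ten years.

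\section{Sensitivity to nucleon decay and comparison to earlier results}
\label{sec:sens}

We use the 90\% C.L. prescription of Ref.~\cite{bueno}, which is the Bayesian limit with a flat prior. The observed count is set to the integer nearest the background. As in that study, the prompt sample is empty.

Let $s_0$ be the expected prompt signal and let $P=fP_K$. Suppose that $N$ displaced events are seen over a background $b$. The likelihood is proportional to
\begin{equation}
e^{-s_0}\left[e^{-Ps_0}(b+Ps_0)^N\right].
\label{eq:like}
\end{equation}
For $N\le b$ the bracket decreases with $s_0$ and shifts the posterior to smaller values. The displaced sample thus strengthens the limit for any background, provided that it shows no excess.

In terms of the total signal $(1+P)s_0$, Eq.~(\ref{eq:like}) is the likelihood of a single sample with background $b'=b(1+P)/P$. The upper limit $S$ on the total signal therefore solves
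\begin{equation}
e^{-S}\sum_{j=0}^N\frac{(b'+S)^j}{j!}=0.1\sum_{j=0}^N\frac{b'^j}{j!}.
\end{equation}
For an exposure $T$ in kton$\times$year,
\begin{equation}
\tau/B>\frac{2.7\times10^{32}}{S}\,T\,\epsilon_0(1+P)\ \ \mathrm{years}.
\end{equation}
When $b<0.5$, as Eq.~(\ref{eq:b}) suggests, we have $N=0$ and $S=2.30$. The sensitivity then grows by the full factor $1+P$.

\begin{table*}
\centering
\begin{tabular}{|l|c|c||c|c||c|c|}\hline
 & & & \multicolumn{2}{c||}{Unitarity bound} & \multicolumn{2}{c|}{Eikonal estimate}\\
Configuration & $f$ & $b$ & $\epsilon$ (\%) & $\tau/B$ ($10^{34}$ years) & $\epsilon$ (\%) & $\tau/B$ ($10^{34}$ years)\\ \hline\hline
Full volume & 1 & $<0.5$ & $\ge54.6$ & $\ge6.4$ & 65 & 7.6\\
3 km w.e. & 0.90 & $<0.5$ & $\ge53.8$ & $\ge6.3$ & 63 & 7.4\\
1 km w.e. & 0.71 & $<0.5$ & $\ge52.3$ & $\ge6.1$ & 60 & 7.0\\
0.5 km w.e. & 0.66 & $<0.5$ & $\ge51.9$ & $\ge6.1$ & 59 & 6.9\\ \hline
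Full volume & 1 & 1 & $\ge54.6$ & $\ge5.7$ & 65 & 6.3\\
Full volume & 1 & 2 & $\ge54.6$ & $\ge5.6$ & 65 & 6.0\\ \hline
\end{tabular}
\caption{Efficiency and 90\% C.L. sensitivity for $p\to\mu^+K^0$ after ten years with 100~kton. The prompt sample of Ref.~\cite{bueno} alone gives 46.7\% and $5.5\times10^{34}$~years. The values for $p\to e^+K^0$ are larger by a factor 1.006.}
\label{tab:sens}
\end{table*}

Table~\ref{tab:sens} collects the results. In particular:
\begin{itemize}
\item In the full volume the efficiency of Ref.~\cite{bueno} is multiplied by at least 1.17, and by about 1.4 in the eikonal model. For $b<0.5$ the sensitivity grows by the same factors.
\item Under 0.5~km w.e. of rock, without veto planes, the factors are 1.11 and 1.26. The shallow detector then exceeds the sensitivity previously projected for a deep one.
\item A background of one or two displaced events would reduce the gain but would not remove it.
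\item The eikonal efficiency is almost four times that of the latest Super-Kamiokande search~\cite{sk22}, which already includes $K^0_L$ decays.
\end{itemize}

\section{Conclusions}

The 50\% ceiling on the efficiency for $p\to\mu^+K^0$ and $p\to e^+K^0$ in liquid argon can be passed without knowing the dynamics of kaons inside the nucleus. Unitarity ties absorption to regeneration, and the competition with decay in flight leads to the sharp bound~(\ref{eq:sqrt}). In a 100~kton detector at least 17\% of the $K^0_L$ show themselves as a $K^0_S$, a $K^+$ or a three-body decay. An eikonal model gives 39\%.

With the detector performance of Ref.~\cite{bueno} and the background estimated here, the ten-year sensitivity rises from $5.5\times10^{34}$~years to at least $6.4\times10^{34}$~years. The expected value is $7.6\times10^{34}$~years, and most of the gain survives at shallow depth.

The reconstruction of the tags and the displaced background still need a full simulation. The remaining $K^0_L$ mostly produce hyperons, and identifying their decays would raise the efficiency further.

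\begin{thebibliography}{99}
\bibitem{gut} J.~C.~Pati and A.~Salam, Phys. Rev. Lett. {\bf 31}, 661 (1973); H.~Georgi and S.~L.~Glashow, Phys. Rev. Lett. {\bf 32}, 438 (1974).
\bibitem{bpw} K.~S.~Babu, J.~C.~Pati and F.~Wilczek, Nucl. Phys. B {\bf 566}, 33 (2000).
\bibitem{hmr} A.~Hebecker and J.~March-Russell, Phys. Lett. B {\bf 539}, 119 (2002).
\bibitem{sk22} R.~Matsumoto {\it et al.} (Super-Kamiokande), Phys. Rev. D {\bf 106}, 072003 (2022), arXiv:2208.13188.
\bibitem{bueno} A.~Bueno {\it et al.}, JHEP {\bf 04}, 041 (2007), arXiv:hep-ph/0701101.
\bibitem{cdr} R.~Acciarri {\it et al.} (DUNE), arXiv:1512.06148.
\bibitem{lunar} J.~A.~Nowak, arXiv:2606.30872.
\bibitem{klinger} J.~Klinger, V.~A.~Kudryavtsev, M.~Richardson and N.~J.~C.~Spooner, arXiv:1504.06520.
\bibitem{dune} B.~Abi {\it et al.} (DUNE), arXiv:2002.03005 and arXiv:2008.12769.
\bibitem{soudan} D.~Wall {\it et al.} (Soudan 2), Phys. Rev. D {\bf 61}, 072004 (2000), arXiv:hep-ex/9910026.
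\bibitem{sk12} C.~Regis {\it et al.} (Super-Kamiokande), Phys. Rev. D {\bf 86}, 012006 (2012).
\bibitem{regen} A.~Pais and O.~Piccioni, Phys. Rev. {\bf 100}, 1487 (1955); M.~L.~Good, Phys. Rev. {\bf 106}, 591 (1957).
\bibitem{optical} P.~H.~Eberhard and F.~Uchiyama, Nucl. Instrum. Meth. A {\bf 350}, 144 (1994); R.~Baldini and A.~Michetti, Frascati report LNF-96/008 (1996).
\bibitem{bw} J.~M.~Blatt and V.~F.~Weisskopf, {\it Theoretical Nuclear Physics} (Wiley, 1952), Chap.~VIII.
\bibitem{case} K.~M.~Case, F.~de~Hoffmann and G.~Placzek, {\it Introduction to the Theory of Neutron Diffusion} (Los Alamos, 1953).
\bibitem{glauber} R.~J.~Glauber, in {\it Lectures in Theoretical Physics}, Vol.~1 (Interscience, 1959), p.~315.
\bibitem{martin} A.~D.~Martin, Nucl. Phys. B {\bf 179}, 33 (1981).
\bibitem{kl2016} {\it Workshop on Physics with Neutral Kaon Beam at JLab (KL2016) Mini-Proceedings}, arXiv:1604.02141.
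\bibitem{alam} M.~Rafi~Alam, I.~Ruiz~Simo, M.~Sajjad~Athar and M.~J.~Vicente~Vacas, Phys. Rev. D {\bf 82}, 033001 (2010), arXiv:1004.5484, Table~III.
\bibitem{capture} T.~Suzuki, D.~F.~Measday and J.~P.~Roalsvig, Phys. Rev. C {\bf 35}, 2212 (1987).
\end{thebibliography}

\end{document}
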